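\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\OPT}{\textsf{OPT}\xspace}
\newcommand{\UCEQ}{\textsf{U-CEQ}\xspace}
\newcommand{\NEQUI}{\textsf{N-EQUI}\xspace}
\newcommand{\NEQUIP}{\textsf{N-EQUI}$^{+}$\xspace}
\newcommand{\WCEP}{\textsf{WCEP}\xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Energy-Efficient Multiprocessor Scheduling by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs of varying parallelism arrive over time at $P$ processors, each of which draws power
$s^\alpha$ at speed $s$, where $\alpha>1$. Sun, He, Hsu and Fan proved that their algorithm \UCEQ,
which sees only the current parallelism of each job, is
$(\max\{\frac{4\alpha^2}{\alpha-1},4^\alpha\alpha\}+2\alpha)$-competitive for total flow time plus
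energy. We give a short, self-contained proof of this theorem, with a ratio less than half as
large. Every unit of work receives a fixed value, and the total value is counted once in the online
schedule and once in the optimal one. The proof has no potential function, no dual program and no
prices that change over time, and its only analytic tool is the inequality of arithmetic and
geometric means. The same count gives the $O(\ln^{1-1/\alpha}P)$ ratio of Sun et al.\ for makespan
plus energy, whose matching lower bound we also prove briefly. It further shows that a small change
to their non-clairvoyant algorithm attains the optimal ratio $O(\ln^{1/\alpha}P)$ for total flow
time plus energy with arbitrary release times.

\medskip
\noindent\textbf{Keywords:} Speed scaling, Parallel jobs, Online scheduling, Total flow time,
Makespan, Double counting
\end{abstract}

\section{Introduction}

A processor saves energy by running slowly, but its jobs then wait longer. The algorithmic study of
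speed scaling began with Yao, Demers and Shenker \cite{YDS}, and Albers and Fujiwara \cite{AF}
proposed to capture the tradeoff by adding the energy to the total flow time. When the jobs are
parallel, the scheduler must also decide how many processors each of them receives. Chan, Edmonds
and Pruhs \cite{CEP} showed that a \emph{non-clairvoyant} scheduler, which knows neither the work
nor the parallelism of a job, cannot have a competitive ratio independent of the number $P$ of
processors.

Sun, He, Hsu and Fan \cite{SHHF} found that knowing the \emph{instantaneous parallelism} (IP) of
each job removes this obstacle. Their main result \cite[Theorem 4]{SHHF} states that the
IP-clairvoyant algorithm \UCEQ has competitive ratio at most
\begin{equation}\label{eq:old}
\max\Big\{\frac{4\alpha^2}{\alpha-1},\,4^\alpha\alpha\Big\}+2\alpha
\end{equation}
for total flow time plus energy, on all sets of parallel jobs with arbitrary release times. Their
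proof, the only one we know of, uses the potential function of Lam et al.\ \cite{LLTW}, an integral
over the remaining-work profiles of two schedules. It checks the potential at arrivals and
completions, bounds three terms in its derivative, and balances them against the derivative of a
separate lower bound on the optimum.

Shorter arguments are known for equal sharing and its relatives in other models. Edmonds and Pruhs
\cite{EP} weighted each active job by its \emph{rank} in order of release, and Chan et al.\
\cite{CELLMP} used the $(1-1/\alpha)$'th power of the rank for speed scaling on one processor. Ranks
reappear in the analyses of Im et al.\ \cite{IKMP} and Garg et al.\ \cite{GGKS}, which use the dual
fitting method of Anand, Garg and Kumar \cite{AGK}. The simplest argument of this kind that we know,
and the closest to ours, is the monotone price framework of J\"ager, Lindermayr and Zondervan
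\cite{JLZprices}, developed for flow time with speed augmentation. On one machine it prices a job at
its current rank and caps the rate at which the job pays. Because prices only fall, the total
payment of a job is at most the cost of waiting until any given time and buying all of its work
then. These bounds are finally averaged along the optimal schedule.

We take the use of ranks from these papers, but we read the rank of a job only once, \emph{at the
moment when the optimal schedule completes it}. Each unit of work then has a single value, and the
two schedules collect exactly the same total. This identity replaces the changing prices, the caps
and the averaging. Varying parallelism costs one more summand in the value, and it does not matter
that the two schedules may be in different phases of a job. Fixed values have been used before: the
two lower bounds in \cite[Lemma 1]{SHHF} have this form, and so do the price vectors for jobs with a
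common release time in \cite{JLZpf}. Our point is that fixed values suffice for arbitrary release
times. This gives our main result.

\begin{itemize}
\item \UCEQ is $C_\alpha$-competitive for total flow time plus energy, where
\[
C_\alpha=\max\Big\{\frac{2\alpha^2}{\alpha-1}+\frac{\alpha}{2},\ \frac{4^\alpha\alpha}{2}\Big\}
\]
(Theorem~\ref{thm:main}). The algorithm and the model are those of \cite{SHHF}, and $C_\alpha$ is
less than half of~(\ref{eq:old}) for every $\alpha>1$.
\end{itemize}

The whole proof consists of Lemma~\ref{lem:rent} and the proof of Theorem~\ref{thm:main}. The
remaining results are independent additions, most of which only change the values.

\begin{itemize}
\item We recover the other upper bounds of \cite{SHHF}, and give a short proof of its lower bound for
makespan plus energy.
\item We obtain an $O(\ln^{1/\alpha}P)$-competitive non-clairvoyant algorithm for total flow time
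plus energy with arbitrary release times. This closes a gap left open in \cite{SHHF}, in the
execution model of that paper.
\end{itemize}

\begin{table}[ht]
\caption{Competitive ratios, where $\beta=1-1/\alpha$ and $H_P=\sum_{j=1}^P1/j$. The first three
rows are for total flow time plus energy.}\label{tab:ratios}
\centering
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Sun et al.\ \cite{SHHF} & This paper\\ \hline
\UCEQ, arbitrary release time & $\max\{\frac{4\alpha^2}{\alpha-1},4^\alpha\alpha\}+2\alpha$ & $C_\alpha$\\ \hline
\UCEQ, identical release time & $2(2^\beta+1)$ & $2\cdot3^\beta$\\ \hline
Non-clairvoyant, arbitrary release time & $O(\ln P)$ & $O(\ln^{1/\alpha}P)$\\ \hline
\WCEP, makespan plus energy & $1/\beta+1+H_P^\beta$ & $1/\beta+(1+H_P)^\beta$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:ratios} compares the bounds. Section~\ref{sec:models} fixes the model,
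Section~\ref{sec:flow} treats total flow time plus energy, and Section~\ref{sec:makespan} treats
makespan plus energy. Section~\ref{sec:discussion} comments on the scope of the method.

\section{Models and Objective Functions}\label{sec:models}

There are $P$ processors and $n$ jobs $J_1,\dots,J_n$. Job $J_i$ is released at time $r_i\ge0$ and
consists of finitely many phases $J_i^1,J_i^2,\dots$, to be executed in order. Phase $J_i^k$ has
\emph{work} $w_i^k>0$ and \emph{parallelism} $h_i^k\in\{1,\dots,P\}$. If a schedule completes $J_i$
at time $c_i$, the job is \emph{active} during $[r_i,c_i)$. We write $n_t$ for the number of active
jobs at time $t$, and $h_i(t)$ for the parallelism of the current phase of an active job.

Processors may be time-shared. At time $t$ an active job $J_i$ utilizes a share $y_{ip}(t)\ge0$ of
processor $p$, at a speed $s_{ip}(t)\ge0$. The shares of one processor sum to at most $1$, and the
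number $a_i(t)=\sum_py_{ip}(t)$ of processors that the job utilizes is limited by its parallelism.
Thus
\begin{equation}\label{eq:feasible}
a_i(t)\le h_i(t)\qquad\text{and}\qquad\sum_ia_i(t)\le P,
\end{equation}
where sums over jobs at a given time always range over the active ones. The job is executed at rate
$\Gamma_i(t)=\sum_py_{ip}(t)s_{ip}(t)$, and its utilized processors draw power
$\sum_py_{ip}(t)s_{ip}(t)^\alpha$. A job that is allocated more than $h_i(t)$ processors utilizes the
fastest $h_i(t)$ of them, and the others draw power without doing work.

The \emph{energy} $E$ is the integral of the total power. The \emph{total flow time} is
$F=\sum_i(c_i-r_i)=\int_0^\infty n_t\,dt$, and the \emph{makespan} is $M=\max_ic_i$. The two
objectives are $G=F+E$ and $M+E$. A non-clairvoyant algorithm observes only releases and
completions, and an IP-clairvoyant algorithm also observes $h_i(t)$. An algorithm is
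\emph{$c$-competitive} if, on every job set, its cost is at most $c$ times that of every schedule.

Plain symbols refer to the online algorithm under discussion. Starred symbols refer to an arbitrary
schedule \OPT of finite cost, whose optimality is never used. Asymptotic notation treats $\alpha$ as
a constant, and we abbreviate
\[
\beta=1-1/\alpha,\qquad\kappa=(\alpha-1)^{-1/\alpha},\qquad H_P=1+1/2+\dots+1/P.
\]

\section{Total Flow Time Plus Energy}\label{sec:flow}

We first define the quantity to be counted. We then count it for \UCEQ, and afterwards for
non-clairvoyant algorithms.

\subsection{Preliminaries}

Suppose that each phase $J_i^k$ is given a number $\rho_i^k>0$, its \emph{rent}, thought of as the
charge for utilizing one processor on that phase for one unit of time. Let $\rho_i(t)$ be the rent
of the current phase of $J_i$. The total rent paid by \OPT is
\[
R^*=\int_0^\infty\sum_ia_i^*(t)\rho_i^*(t)\,dt .
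\]
Give each unit of work in a phase of rent $\rho$ the \emph{value} $\rho^\beta/\kappa$. Every
schedule executes each unit of work exactly once, so the total value satisfies
\begin{equation}\label{eq:value}
V:=\frac1\kappa\sum_{i,k}w_i^k(\rho_i^k)^\beta
=\int_0^\infty\sum_i\frac{\Gamma_i(t)\rho_i(t)^\beta}{\kappa}\,dt
=\int_0^\infty\sum_i\frac{\Gamma_i^*(t)\rho_i^*(t)^\beta}{\kappa}\,dt .
\end{equation}
We call $\Gamma_i(t)\rho_i(t)^\beta/\kappa$ the \emph{yield} of $J_i$ at time $t$. The following
lemma says that value must be paid for in energy or in rent. It is the usual application of Young's
inequality in speed scaling (compare \cite[Lemma 6]{SHHF}).

\begin{lemma}\label{lem:rent}
For any rents and any $\lambda>0$, we have $V\le\beta\,(\lambda^{\alpha-1}E^*+R^*/\lambda)$.
\end{lemma}

\begin{proof}
The inequality of arithmetic and geometric means, with weights $1/\alpha$ and $\beta$, gives
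\[
s\rho^\beta/\kappa=\big((\alpha-1)\lambda^{\alpha-1}s^\alpha\big)^{1/\alpha}(\rho/\lambda)^\beta
\le\beta\,(\lambda^{\alpha-1}s^\alpha+\rho/\lambda).
\]
Put $s=s_{ip}^*(t)$ and $\rho=\rho_i^*(t)$, multiply by $y_{ip}^*(t)$, sum over $i$ and $p$, and
integrate.
\end{proof}

\subsection{IP-clairvoyant Algorithm: \UCEQ}

While some job is active, let $q_t=\lfloor P/n_t\rfloor$ if $n_t\le P$, and $q_t=P/n_t$ otherwise.
In both cases $q_t\ge P/(2n_t)$. The algorithm of \cite{SHHF} can be stated as follows.

\begin{quote}
\textbf{Algorithm \UCEQ.} Allocate $a_i(t)=\min\{h_i(t),q_t\}$ processors to each active job $J_i$,
and run them at speed $\kappa\,a_i(t)^{-1/\alpha}$.
\end{quote}

An active job is executed at rate $\kappa a_i(t)^\beta$, so its yield is $(a_i(t)\rho_i(t))^\beta$.
The rate is bounded away from zero, so $F$ is finite. Each active job draws power
$\kappa^\alpha=\frac1{\alpha-1}$, and hence $G=F/\beta$.

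\subsubsection{Performance for Jobs with Arbitrary Release Time}

\begin{theorem}\label{thm:main}
On every set of parallel jobs, \UCEQ satisfies
\[
G\le\Big(\frac{2\alpha^2}{\alpha-1}+\frac\alpha2\Big)F^*+\frac{4^\alpha\alpha}{2}\,E^*.
\]
In particular, it is $C_\alpha$-competitive for total flow time plus energy.
\end{theorem}

\begin{proof}
Number the jobs so that $r_1\le\dots\le r_n$, and set
\[
b_i=\big|\{j\le i: c_j>c_i^*\}\big|,\qquad\rho_i^k=\frac1{h_i^k}+\frac{2b_i}{P}.
\]
Thus $b_i$ counts the jobs among $J_1,\dots,J_i$ that \UCEQ has not finished when \OPT completes
$J_i$.

\smallskip
\emph{Counting under \OPT.} Let $J_i$ be active under \OPT at time $t$. Each $j$ counted by $b_i$
has $r_j\le r_i\le t<c_i^*<c_j$, so $b_i\le n_t$. By (\ref{eq:feasible}), \OPT therefore pays rent at
a rate of at most $n_t^*+2n_t$. Hence
\begin{equation}\label{eq:upper}
R^*\le F^*+2F .
\end{equation}

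\emph{Counting under \UCEQ.} List the jobs active under \UCEQ at time $t$ by increasing index.
Suppose that the $\ell$'th of them, $J_i$, is not active under \OPT. Then the first $\ell$ jobs
$J_j$ on the list have $j\le i$ and $c_j>t\ge c_i^*$, so $b_i\ge\ell$. Since $a_i(t)=h_i(t)$ or
$a_i(t)\ge P/(2n_t)$, we get $a_i(t)\rho_i(t)\ge\min\{1,b_i/n_t\}\ge\ell/n_t$. The yield of $J_i$ is
thus at least $(\ell/n_t)^\beta\ge\ell/n_t$. The numbers $\ell/n_t$ for $1\le\ell\le n_t$ sum to at
least $n_t/2$. The jobs active under \OPT account for at most $n_t^*$ of these numbers, each at most
$1$. So the total yield is at least $n_t/2-n_t^*$, and (\ref{eq:value}) gives
\begin{equation}\label{eq:lower}
V\ge F/2-F^* .
\end{equation}

Now Lemma~\ref{lem:rent} with $\lambda=4$, together with (\ref{eq:upper}) and (\ref{eq:lower}),
gives
\begin{equation}\label{eq:final}
F/2-F^*\le\beta\,\big(4^{\alpha-1}E^*+F^*/4+F/2\big).
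\end{equation}
As $1-\beta=1/\alpha$, this says $F/(2\alpha)\le(1+\beta/4)F^*+4^{\alpha-1}\beta E^*$. Multiply by
$2\alpha/\beta$ and use $G=F/\beta$.
\end{proof}

\subsubsection{Performance for Jobs with Identical Release Time}

With a common release time, the index of a job can take the place of $b_i$. Since
$3^\beta<2^\beta+1$, the next bound is below the ratio $2^{2-1/\alpha}+2$ of
\cite[Theorem 5]{SHHF}.

\begin{theorem}\label{thm:batch}
If all jobs are released together, \UCEQ is $(2\cdot3^\beta)$-competitive for total flow time plus
energy.
\end{theorem}

\begin{proof}
Number the jobs so that $c_1^*\ge\dots\ge c_n^*$, and set $\rho_i^k=1/h_i^k+2i/P$. If $J_i$ is
active under \OPT at time $t$, then $i\le n_t^*$, so (\ref{eq:feasible}) gives $R^*\le3F^*$. The
$\ell$'th active job of \UCEQ has index at least $\ell$, so as before its yield is at least
$\ell/n_t$. Hence $V\ge F/2$. Lemma~\ref{lem:rent} with $\lambda=3^{1/\alpha}$ gives
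$F/2\le3^\beta\beta\,G^*$, and $G=F/\beta$.
\end{proof}

\subsection{Non-clairvoyant Algorithms: \NEQUI and \NEQUIP}

The first algorithm below is from \cite{SHHF}. The second is our modification, which keeps pace with
\UCEQ on every job that can utilize its whole allocation.

\begin{quote}
\textbf{Algorithm \NEQUI.} Allocate $q_t$ processors to each active job. If $n_t\le P$, run the
$j$'th of them at speed $\kappa(jH_P)^{-1/\alpha}$. Otherwise use speed
$\kappa(q_tH_P)^{-1/\alpha}$.

\smallskip
\textbf{Algorithm \NEQUIP.} Do the same, but raise every speed that is below
$\kappa q_t^{-1/\alpha}$ to that level.
\end{quote}

Put $L=H_P^{1/\alpha}\ge1$. Under either algorithm, an active job utilizes
$a_i(t)=\min\{h_i(t),q_t\}$ processors, each of speed at least $\kappa a_i(t)^{-1/\alpha}/L$. Its
yield is therefore at least $(a_i(t)\rho_i(t))^\beta/L$. Under \NEQUI the processors allocated to a
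job draw power at most $\kappa^\alpha$, so $G\le F/\beta$. Raising the speeds adds at most
$\kappa^\alpha$ per job, so $G\le2F/\beta$ under \NEQUIP.

\begin{theorem}\label{thm:nc}
For total flow time plus energy:
\begin{enumerate}
\item[(a)] \NEQUI is $(C_\alpha H_P)$-competitive, and $(2\cdot3^\beta H_P^{1/\alpha})$-competitive if
all jobs are released together;
\item[(b)] \NEQUIP is $(2C_\alpha H_P^{1/\alpha})$-competitive for arbitrary release times.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Define the rents as in Theorem~\ref{thm:main}, using the completion times of \NEQUI. Then
(\ref{eq:upper}) is unchanged, and (\ref{eq:lower}) becomes $LV\ge F/2-F^*$. Lemma~\ref{lem:rent}
with $\lambda=4L$ gives (\ref{eq:final}) with $H_PE^*$ in place of $E^*$, and the first claim
follows. For the second, repeat the proof of Theorem~\ref{thm:batch} with $LV\ge F/2$.

(b) Define $b_i$ as in Theorem~\ref{thm:main}, using the completion times of \NEQUIP. Put
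$K=L^{1/\beta}$ and $\rho_i^k=K/h_i^k+2b_i/P$. The proof of (\ref{eq:upper}) gives
$R^*\le KF^*+2F$. If $h_i(t)\le q_t$, the yield of $J_i$ is at least $K^\beta/L=1$. Otherwise the
job utilizes $q_t$ processors of speed at least $\kappa q_t^{-1/\alpha}$, so its yield is at least
$(q_t\rho_i(t))^\beta\ge(b_i/n_t)^\beta$. In both cases $b_i\ge\ell$ and $\ell\le n_t$ imply a yield
of at least $\ell/n_t$, so (\ref{eq:lower}) holds. Lemma~\ref{lem:rent} with
$\lambda=4K^{1/\alpha}\ge4$ gives
\[
F/2-F^*\le\beta\,\big(4^{\alpha-1}LE^*+LF^*/4+F/2\big).
\]
Rearranging as after (\ref{eq:final}) and using $L\ge1$, we obtain $F/\beta\le C_\alpha L\,G^*$.
\end{proof}

Every deterministic non-clairvoyant algorithm in this model has competitive ratio
$\Omega(\ln^{1/\alpha}P)$ for total flow time plus energy \cite[Theorem 3]{SHHF}. The dependence on
$P$ in part (b) is therefore the best possible. This remark is the only place where we rely on a
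result of \cite{SHHF}.

\section{Makespan Plus Energy}\label{sec:makespan}

We next prove that the best ratio of a deterministic IP-clairvoyant algorithm for makespan plus
energy is $\Theta(\ln^{1-1/\alpha}P)$, as first shown in \cite[Theorems 6--8]{SHHF}.

\subsection{IP-clairvoyant Algorithm: \WCEP}

The algorithm of \cite{SHHF} has two modes.

\begin{quote}
\textbf{Algorithm \WCEP.} If $\sum_ih_i(t)>P$, allocate all $P$ processors, at most $h_i(t)$ to each
active job $J_i$, and run them at speed $\kappa P^{-1/\alpha}$. Otherwise allocate $h_i(t)$
processors to each active job $J_i$, and run them at speed $\kappa(h_i(t)n_t)^{-1/\alpha}$.
\end{quote}

The total power is at most $\kappa^\alpha$ at all times, so $M+E\le M/\beta$.

\begin{theorem}\label{thm:makespan}
\WCEP is $\big(1/\beta+(1+H_P)^\beta\big)$-competitive for makespan plus energy, for arbitrary
release times.
\end{theorem}

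\begin{proof}
Number the jobs so that $c_1\ge\dots\ge c_n$. Set $\rho_i^k=1/P+1/(ih_i^k)$ for $i\le P$, and
$\rho_i^k=1/P$ for $i>P$. By (\ref{eq:feasible}), $R^*\le(1+H_P)M^*$.

Let $M^*\le t<M$. All jobs have been released by time $t$, so the active ones are
$J_1,\dots,J_{n_t}$, and $n_t\ge1$. In the first mode the total execution rate is $\kappa P^\beta$
and all rents are at least $1/P$, so the total yield is at least $1$. In the second mode $n_t\le P$,
and each active job $J_i$ has yield at least
\[
h_i(t)^\beta\,n_t^{-1/\alpha}\,(ih_i(t))^{-\beta}\ge1/n_t,
\]
so the total is again at least $1$. Hence $V\ge M-M^*$. Lemma~\ref{lem:rent} with
$\lambda=(1+H_P)^{1/\alpha}$ gives $M\le M^*+\beta(1+H_P)^\beta(M^*+E^*)$. Divide by $\beta$.
\end{proof}

\subsection{Lower Bound for Any IP-clairvoyant Algorithm}

The instance and the adversary below are those of \cite{SHHF}, where an arbitrary schedule is
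transformed step by step into that of \WCEP. We instead exhibit logarithmically many time intervals
that each have at least constant cost.

\begin{theorem}
Every deterministic IP-clairvoyant algorithm has competitive ratio $\Omega(\ln^{1-1/\alpha}P)$ for
makespan plus energy.
\end{theorem}

\begin{proof}
Release $P$ jobs of parallelism $1$ at time $0$. While $m$ jobs are unfinished, wait until one of
them has received $m^{-1/\alpha}$ units of work in total. Declare one such job complete and name it
$J_m$. (If the wait never ends, assign the remaining sizes arbitrarily, and the cost is infinite.)
The thresholds increase strictly as $m$ falls, so this is the run of the algorithm on a fixed job
set in which $J_m$ has work $m^{-1/\alpha}$. Offline, we can run $J_m$ on its own processor at speed
$(mH_P)^{-1/\alpha}$. This takes time $H_P^{1/\alpha}$ at total power $1$, and so costs
$2H_P^{1/\alpha}$.

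Let $4m\le P$ and $\delta=2^{-1/\alpha}-4^{-1/\alpha}$. At time $c_{4m}$ no job has received more
than $(4m)^{-1/\alpha}$ work, and by time $c_m$ each of $J_{m+1},\dots,J_{2m}$ has received at least
$(2m)^{-1/\alpha}$. So each of these $m$ jobs receives at least $\delta m^{-1/\alpha}$ work during
$[c_{4m},c_m)$. If this interval has length $T$, then by Jensen's inequality the energy spent in it
is at least $mT(\delta m^{-1/\alpha}/T)^\alpha=T(\delta/T)^\alpha$. Either $T\ge\delta$ or this
energy is at least $\delta$. The intervals for $m=1,4,16,\dots$ are disjoint, so
$M+E\ge\delta\lfloor\log_4P\rfloor$. Dividing by $2H_P^{1/\alpha}$ proves the theorem.
\end{proof}

\section{Discussions and Conclusion}\label{sec:discussion}

The constant competitiveness of \UCEQ rests on two properties of the integer $b_i$. Before \OPT
completes $J_i$, it is at most the length of the online queue. Afterwards, it is at least the rank
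of $J_i$ in that queue. The first property limits the rent that \OPT pays, and the second makes the
online schedule collect value quickly. Remaining work plays no part in the argument.

Our values depend on the offline schedule, so they serve only for analysis. The prices of
\cite{JLZprices} can be maintained online and can guide an algorithm, and they cover weighted jobs
and polyhedral constraints that we have not considered. We have not optimized $C_\alpha$, which is
still exponential in $\alpha$. Theorem~\ref{thm:nc}(b) concerns the execution model of \cite{SHHF},
and we make no claim about the different model of \cite{CEP}. The question in \cite{SHHF} about
non-clairvoyant algorithms for makespan plus energy is not addressed here.

\end{document}
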